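\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
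\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfu}{\mathbf u}
\newcommand{\fv}{\mathfrak v}

\begin{document}
\title{The signature of the regularized Petersson inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Diamantis, and Ehlen extended the Petersson inner product to a hermitian form on all weakly holomorphic modular forms. We determine its signature asymptotically for every real weight $k\notin\{2,3,4,\dots\}$ and every unitary multiplier system of $\SL_2(\Z)$. On the forms with a pole of order at most $N$, the positive and the negative index are both half the dimension, up to $O(N^{1/2+\eps})$. More generally, the eigenvalues of the normalized Gram matrix obey a Cauchy law with the same error term, and the exponent $1/2$ in this law is optimal. The proof uses errors of modularity to relate the Gram matrix to the horocycle flow.
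\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Petersson inner product turns each space of cusp forms into a Hilbert space. For weakly holomorphic modular forms the defining integral diverges. Building on work of Petersson, Harvey and Moore, and Borcherds, a regularization that applies to all such forms was found by Bringmann, Diamantis, and Ehlen. Their main result \cite[Theorems 1.1 and 4.1]{BDE} says that, for $k\in\frac12\Z$, it defines a hermitian form on the space $M^!_{k,\rho}$ of weakly holomorphic forms of weight $k$ and type $\rho$, and that
\begin{equation}\label{eq:BDE}
\langle f,g\rangle=\sum_n c_f(n)\cdot c_G^+(-n).
\end{equation}
Here $c_G^+(n)$ are the coefficients of the holomorphic part of a harmonic Maass form $G$ with $\xi_{2-k}(G)=g$.

It is pointed out in \cite{BDE} that this form may be degenerate and need not be positive. For trivial $\rho$ and even $k\ge2$, Bringmann and Kane \cite{BK} determined its radical, which has finite codimension. Related questions are treated in \cite{PP} for holomorphic forms and in \cite{BK2} for meromorphic cusp forms. For weights that are not integers $\ge2$, among them the weights $0$ and $3/2$ that motivated \cite{BDE}, we know of no determination of the signature in the literature. This is the problem that we consider here.

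Let $k\in\R$, and let $\rho$ be a unitary multiplier system of weight $k$ for $\SL_2(\Z)$ on a space $V$ of finite dimension $\mathfrak d\ge1$. The inner product and \eqref{eq:BDE} extend to this setting (see Section \ref{sec:prelim}). We write $M^!_{k,\rho}(N)$ for the space of $f\in M^!_{k,\rho}$ with $c_f(n)=0$ for $n<-N$. Its dimension is $\mathfrak dN+O(1)$.

\begin{theorem}\label{thm:sig}
Let $k\notin\{2,3,4,\dots\}$ and $\eps>0$. The signature $(n_+,n_-)$ of the regularized inner product on $M^!_{k,\rho}(N)$ satisfies
\[
n_\pm=\frac{\mathfrak dN}2+O_{k,\rho,\eps}\big(N^{\frac12+\eps}\big).
\]
\end{theorem}

This is the case $t=0$ of a result on the whole spectrum. We measure principal parts by the seminorm $\|f\|$, and define a constant $\sigma$, by
\[
\|f\|^2:=\sum_{m>0}m^{1-k}|c_f(-m)|^2,\qquad \sigma:=\frac{\pi(4\pi)^{1-k}}{\Gamma(2-k)}.
\]
For $t\in\R$, let $n_\pm(N,t)$ be the largest dimension of a subspace of $M^!_{k,\rho}(N)$ on which $\pm(\langle f,f\rangle-t\|f\|^2)$ is positive definite.

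\begin{theorem}\label{thm:cauchy}
Let $k\notin\{2,3,4,\dots\}$ and $\eps>0$. Uniformly in $t\in\R$, we have
\[
n_\pm(N,t)=\Big(\frac12\mp\frac1\pi\arctan\frac t{|\sigma|}\Big)\mathfrak dN+O_{k,\rho,\eps}\big(N^{\frac12+\eps}\big).
\]
\end{theorem}

The exponent $1/2$ cannot be lowered in any of these weights.

\begin{theorem}\label{thm:sharp}
Suppose in addition that $\tr(\rho(T)^2\rho(S))\ne0$, which is automatic if $\mathfrak d=1$. Then, for all large $N$, the supremum over $t$ of the absolute error in Theorem \ref{thm:cauchy} is $\gg N^{1/2}$.
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item The condition on $k$ is necessary. It says that $\sigma\neq0$, and in the excluded weights the inner product has finite rank (see the end of Section \ref{sec:prelim}).
\item The regularization in \cite{BDE} takes real parts of exponential integrals. By Theorem \ref{thm:cauchy}, this gives the only member of the family $\langle f,f\rangle-t\|f\|^2$ whose signature is asymptotically balanced.
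\item Theorem \ref{thm:sharp} concerns the supremum over $t$. We do not prove a lower bound for $|n_+-n_-|$ itself.
\end{enumerate}
\end{remarks}

As an application, take $k=0$ and $\rho$ trivial, so that $\sigma=4\pi^2$. Let $f_m=q^{-m}+24\sum_{d\mid m}d+O(q)\in M_0^!$. By work of Duke, Imamo\={g}lu, and T\'oth \cite{DIT} for $m\ne n$, and by \cite[Theorem 1.2]{BDE} for $m=n$, we have $\langle f_m,f_n\rangle=-8\pi^2\sqrt{mn}\,Z_{m,n}$, where
\[
Z_{m,n}:=\sum_{c\ge1}\frac{\mathrm{Kl}(m,n;c)}c\,F\Big(\frac{4\pi\sqrt{mn}}c\Big),\qquad F(x):=\pi Y_1(x)+\frac2xJ_0(x),
\]
and $\mathrm{Kl}$ is the Kloosterman sum. Theorem \ref{thm:cauchy} therefore gives the following.

\begin{corollary}
The matrix $(Z_{m,n})_{1\le m,n\le N}$ has $(\frac12-\frac1\pi\arctan 2t)N+O(N^{1/2+\eps})$ eigenvalues larger than $t$.
\end{corollary}

The proof starts from an approximate formula for the error of modularity of $G^+$ in terms of the principal part of $g$. Roughly, it says that the Cayley transform of the Gram matrix moves wave packets according to the map of Boca, Cobeli, and Zaharescu \cite{BCZ}. Athreya and Cheung \cite{AC} identified this map with a return map of the horocycle flow. Since few orbits return close to their starting point, the eigenvalues of the Cayley transform are equidistributed on the circle, and this is the Cauchy law. The fixed points of the map are responsible for Theorem \ref{thm:sharp}.

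Several of the tools have their origin elsewhere. Quantized return maps go back to Bogomolny \cite{Bog}, and a qualitative Weyl law for quantized piecewise smooth maps was proved by Marklof and O'Keefe \cite{MO}. To reach the exponent $1/2$ we use an absorbing potential, a standard device of scattering theory. A different spectral law governed by Farey fractions, that of the large sieve matrix, was established by Boca and Radziwi\l\l\ \cite{BR}.

Section \ref{sec:prelim} sets up the inner product in real weight. In Section \ref{sec:error} we study the error of modularity. In Section \ref{sec:transport} we use it to construct an approximate resolvent of the Gram matrix, and in Section \ref{sec:proofs} we prove Theorems \ref{thm:cauchy} and \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

We write $\tau=u+iv\in\H$, $e(x):=e^{2\pi ix}$, and $q^n:=e(n\tau)$. Powers are principal. The letter $C$ denotes a constant that depends only on $k$ and $\rho$ and may change from line to line.

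\subsection{Vector-valued modular forms}
Let $\Gamma:=\SL_2(\Z)$, with generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\Gamma_\infty:=\{\pm T^n\}$. The inner product $(\cdot,\cdot)$ of $V$ is linear in the first variable. A \emph{unitary multiplier system} of weight $k$ is a map $\rho:\Gamma\to U(V)$ such that
\[
(f|\gamma)(\tau):=\rho(\gamma)^{-1}(c\tau+d)^{-k}f(\gamma\tau),\qquad\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right),
\]
is an action in which $-I$ acts trivially. This covers the metaplectic representations of \cite{BDE}, after restriction to the subspace on which the center acts as the weight requires. By induction of multiplier systems it also covers subgroups of finite index.

Let $V_n$ be the $e(n)$-eigenspace of $\rho(T)$ and $\pi_n$ the orthogonal projection onto it. Then $M^!_{k,\rho}$ consists of the invariant holomorphic functions $f=\sum_{n\gg-\infty}c_f(n)q^n$. Here $c_f(n)\in V_n$, so $n$ runs through finitely many classes modulo $1$.

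On functions on the lower half-plane $\H^-$ we use the action
\[
(F\|\gamma)(w):=\rho(\gamma)^{-1}\,\overline{(c\bar w+d)^{k-2}}\,F(\gamma w).
\]
The kernel $\cK(z,w):=\frac1{2i}\big(\frac{z-w}{2i}\big)^{k-2}$ relates the two actions:
\begin{equation}\label{eq:equiv}
\Big(\int_{\gamma z_1}^{\gamma z_2}\varphi(z)\cK(z,\cdot)\,dz\Big)\Big\|\gamma=\int_{z_1}^{z_2}(\varphi|\gamma)(z)\cK(z,\cdot)\,dz .
\end{equation}

The next lemma is the standard argument behind the existence of harmonic lifts in \cite{BF}.

\begin{lemma}\label{lem:dbar}
For every weight and unitary multiplier system there is an $N_0$ with the following property. Every smooth invariant $(0,1)$-form of this weight with compact support modulo $\Gamma$ equals $\bar\partial\varphi$ for a smooth invariant $\varphi$ with $\varphi=O(e^{2\pi N_0v})$ as $v\to\infty$.
\end{lemma}

\begin{proof}
The functions invariant under $\Gamma(3)$ are the sections of a holomorphic vector bundle on $\Gamma(3)\backslash\H$. The growth condition, imposed at every cusp, extends the bundle to the compact curve. For large $N_0$ its first cohomology vanishes. Solve the equation by Dolbeault's theorem and average over $\Gamma(3)\backslash\Gamma$.
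\end{proof}

Cut off a given principal part near the cusp and correct it by the lemma. This shows that the coefficients $c_f(n)$ with $n<-N_0$ can be prescribed freely. Since the holomorphic forms have finite dimension, $\dim M^!_{k,\rho}(N)=\mathfrak dN+O(1)$.

\subsection{Some special functions}
For $\Re t>0$ and $n\in\R$ we choose a primitive $\beta_n(t)$ of $-e^{-4\pi nt}t^{k-2}$. For $n>0$, let $\beta_n(t):=\int_t^\infty e^{-4\pi ny}y^{k-2}dy$. Let $\beta_0(t):=t^{k-1}/(1-k)$, or $-\log t$ if $k=1$. For $m>0$, let $\beta_{-m}$ be the mean of the two integrals
\[
\beta^\pm_{-m}(t):=\int_t^{-\infty}e^{4\pi my}y^{k-2}\,dy,
\]
whose paths pass above $(+)$ and below $(-)$ the origin. For $t>0$ and $n\ne0$ we have $\beta_n(t)=t^{k-1}\Re E_{2-k}(4\pi nt)$, with $E_{2-k}$ the generalized exponential integral. Hankel's formula for $1/\Gamma$ gives
\begin{equation}\label{eq:hankel}
\beta_{-m}=\beta_{-m}^\pm\mp i\sigma m^{1-k}.
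\end{equation}
Integrating vertically to $\Re t\pm i$ and then horizontally, we find for $m\gg1$ that
\begin{equation}\label{eq:betabound}
e^{-4\pi mt}\beta_{-m}(t)\ll(|t|+1/\Re t)^C .
\end{equation}

\subsection{The inner product and harmonic lifts}
Let $\mathcal F_t$ be the standard fundamental domain, truncated at height $t\ge1$. The hermitian form
\begin{equation}\label{eq:def}
\langle f,g\rangle:=\int_{\mathcal F_t}(f,g)\,v^{k-2}\,du\,dv+\sum_n(c_f(n),c_g(n))\beta_n(t)
\end{equation}
does not depend on $t$. Taking $t=1$ shows that it agrees with the form of \cite[Section 3]{BDE} whenever the latter is defined. We also put
\[
\Phi_f(z,w):=\sum_nc_f(n)e(nw)\beta_n\Big(\frac{z-w}{2i}\Big).
\]
This is holomorphic on $\H\times\H^-$, and $\partial_z\Phi_f=-f\cK$. The first formula below is \eqref{eq:BDE} in real weight. The second is obtained as in \cite[Section 5.1]{BDE}.

\begin{proposition}\label{prop:lift}
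There are a constant $N_0$ and a linear map $f\mapsto F_f(w)=\sum_{n\ge-N_0}c_f^*(n)e(-nw)$, with $c_f^*(n)\in V_{-n}$, from $M^!_{k,\rho}$ to the holomorphic functions on $\H^-$, such that
\begin{align}
\langle f,g\rangle&=\sum_n(c_f^*(n),c_g(-n)),\label{eq:pair}\\
\cE_f:=F_f\|(I-S)&=\Phi_f(i,\cdot)\|(I-S).\label{eq:err}
\end{align}
\end{proposition}

\begin{proof}
The function $-\Phi_f(\tau,\bar\tau)$ solves $2i\partial_\tau H=v^{k-2}f$. Cut it off near the cusp, and apply Lemma \ref{lem:dbar} in weight $2-k$ with multiplier $\bar\rho$ to the complex conjugate equation. We get a solution with $H(\gamma\tau)=\rho(\gamma)\overline{(c\tau+d)^{2-k}}H(\tau)$ which has the shape $H(\tau)=F_f(\bar\tau)-\Phi_f(\tau,\bar\tau)$. Choosing $H$ on a basis makes it linear in $f$.

The form $(H,g)\,d\bar\tau$ is invariant. By Stokes' theorem, the integral in \eqref{eq:def} is therefore $\int_0^1(H,g)(u+it)\,du$, and this gives \eqref{eq:pair}. The transformation law of $H$ under $S$ is an identity between holomorphic functions of $(z,w)$ on the set $w=\bar z$. Hence it holds on $\H\times\H^-$, and $z=i$ gives \eqref{eq:err}.
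\end{proof}

\begin{remark}
If $k\in\{2,3,\dots\}$, then $\Phi_f(i,\cdot)$ is a polynomial of degree less than $k$. If it vanishes, then $F_f$ is invariant and can be removed from $H$, so $f$ lies in the radical. Thus the inner product has finite rank in these weights.
\end{remark}

\section{The error of modularity}\label{sec:error}

For $N\ge2$ and $f\in M^!_{k,\rho}(N)$, we define the entire functions
\[
p(\tau):=\sum_{m>0}c_f(-m)q^{-m},\qquad P(w):=\sum_{m>0}m^{1-k}c_f(-m)e(-mw).
\]
Note that $p,p'\ll N^C\|f\|$ for $v\le2/N$. Although $f$ is exponentially large in $N$, we will express $\cE_f$ through $P$ up to a slowly varying term of polynomial size.

\subsection{A subspace of bounded codimension}

\begin{lemma}\label{lem:max}
For every weight $\kappa$ there is an $n_0>0$ with the following property. Let $F=\sum_{n>n_0}c(n)q^n$ be continuous for $v\ge\frac12$, holomorphic for $v>\frac12$, and $T$-invariant for a unitary multiplier system of weight $\kappa$. Then
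\[
\sup_{v\ge1/2}|F|\le2\sup_{v=1/2,\ |u|\le1/2}\big|F|S-F\big|.
\]
\end{lemma}

\begin{proof}
Let $B$ be the maximum of $|F|$ on the segment on the right. By the maximum principle, $|F(\tau)|\le e^{-2\pi n_0(v-1/2)}B$. On the segment we have $\Im S\tau\ge1$ and $\frac12\le|\tau|\le1$. So $\big|F|S\big|\le2^{|\kappa|}e^{-\pi n_0}B\le B/2$ there, if $n_0$ is large.
\end{proof}

Fix an $n_0$ that works for the weights $k$ and $2-k$. Let $\cS$ be the set of cosets in $\Gamma_\infty\backslash\Gamma$ with $|c|,|d|\le N$, and put $\tilde f:=f-\sum_{\gamma\in\cS}p|\gamma$.

\begin{lemma}\label{lem:W}
There is a subspace $\cW\subset M^!_{k,\rho}(N)$ of codimension $O(1)$ on which $\|\cdot\|$ is a norm, and such that every $f\in\cW$ satisfies $c_f(0)=0$, $c_f^*(n)=0$ for $n\le n_0$, and
\[
\tilde f(iy)\ll N^C\|f\|(1+y)^{-k}\qquad(y>0).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\vartheta$ that is $0$ on $(0,1]$ and $1$ on $[2,\infty)$, and put
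\[
h:=f-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\big(\vartheta(Nv)p\big)\big|\gamma .
\]
This function is invariant, and it equals $f-p$ for $v\ge N$. For $v\ge\frac12$ only $O(N)$ cosets contribute to $\partial_{\bar\tau}h$, and they have $1/N\le\Im\gamma\tau\le2/N$. Hence $\partial_{\bar\tau}h$ and its $u$-derivative are $O(N^C\|f\|)$ there. Write $h=\sum h_n(v)e(nu)$ and $-2i\partial_{\bar\tau}h=\sum\omega_n(v)e(nu)$. Then $h_n'+2\pi nh_n=\omega_n$, and $\sum_n\int_{1/2}^\infty|\omega_n|\,dv\ll N^C\|f\|$ by Parseval's identity and the Cauchy--Schwarz inequality.

For $n<0$ we have $h_n(N)=0$, and we solve the differential equation downwards from $N$. For $n\ge0$ we solve it upwards from $\frac12$. In both cases the exponential factors are at most $1$, so
\[
h=F+O(N^C\|f\|)\quad\text{for }v\ge\tfrac12,\qquad F:=\sum_{n\ge0}e^{\pi n}h_n(\tfrac12)q^n .
\]
Define $\cW$ by the $O(1)$ linear conditions $c_f(0)=0$, $c_f^*(n)=0$ for $n\le n_0$, and $h_n(\frac12)=0$ for $0\le n\le n_0$. Since $h|S=h$, Lemma \ref{lem:max} gives $h\ll N^C\|f\|$ for $f\in\cW$ and $v\ge\frac12$. In particular $\|f\|=0$ implies $f=0$. For $v\ge N$ the maximum principle gives exponential decay, so $h(iy)\ll N^C\|f\|y^{-k}$ for $y\ge1$.

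If $\gamma\notin\cS$, then $\Im\gamma(iy)\le1/|2cd|<1/N$. Thus $\tilde f=h-\sum_{\cS}((1-\vartheta(Nv))p)|\gamma$ on the imaginary axis, which proves the bound for $y\ge1$. The case $y\le1$ follows from $\tilde f|S=\tilde f$.
\end{proof}

\subsection{An approximate formula}

\begin{proposition}\label{prop:key}
Let $f\in\cW$ with $\|f\|=1$. Then $c_f^*(n)\ll(nN)^C$. Moreover, for $w\in\H^-$ with $\Re w>0$,
\begin{equation}\label{eq:key}
F_f-F_f\|S=-i\sigma\Big(P+P\|S+2\sum_{\gamma\in\cS,\ cd>0}P\|\gamma\Big)+R,
\end{equation}
where $R$ is holomorphic on the whole half-plane $\Re w>0$ and $R(w)\ll N^C(|w|+1/\Re w)^C$.
\end{proposition}

\begin{proof}
We have $\Phi_f(i,\cdot)=\Phi_p(i,\cdot)+\int_i^{i\infty}(f-p)\cK\,dz$, and the finite sum $\Phi_p(z,w)$ is also defined for real $z$. Insert the definition of $\tilde f$ into \eqref{eq:err}, and use \eqref{eq:equiv} and $\cS S=\cS$. This gives
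\begin{equation}\label{eq:split}
\cE_f=\int_0^{i\infty}\tilde f\cK\,dz+\Phi_p(0,\cdot)\|(I-S)+\sum_{\gamma\in\cS,\ cd\ne0}I_\gamma,
\end{equation}
where
\begin{equation}\label{eq:I}
I_\gamma:=\int_0^{i\infty}(p|\gamma)\cK\,dz=\Big(\int_{b/d}^{a/c}p\,\cK\,dz\Big)\Big\|\gamma=\Big(\Phi_p\big(\tfrac bd,\cdot\big)-\Phi_p\big(\tfrac ac,\cdot\big)\Big)\Big\|\gamma .
\end{equation}

We first prove the growth bound. Let $|w|\le1$ and $y:=|\Im w|$. Estimate the three parts of \eqref{eq:split} by Lemma \ref{lem:W}, by \eqref{eq:betabound}, and by taking the middle integral in \eqref{eq:I} along the real axis. We obtain $\cE_f(w)\ll(N/y)^C$. Lemma \ref{lem:max}, applied to $\overline{F_f(\bar\tau)}$, and exponential decay now show that the periodic function $\varphi(w):=|\Im w|^{1-k/2}|F_f(w)|$ is $O(N^C)$ for $|\Im w|\ge\frac12$. If $y<\frac12$ and $|\Re w|\le\frac12$, then $|\Im Sw|\ge2y$ and $\varphi(w)\le\varphi(Sw)+O((N/y)^C)$. After $O(\log(1/y))$ such steps we get $F_f(w)\ll(N/y)^C$. Taking $y\asymp1/n$ bounds $c_f^*(n)$.

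Now let $\Re w>0$. The first term of \eqref{eq:split} has the properties required of $R$. So does $I_\gamma$ for $cd<0$. Indeed, $-d/c>0$ in this case, and we can rotate the first path in \eqref{eq:I} to the negative real axis, where $p|\gamma\ll N^C(1+|z|)^{-k}$.

For real $x$, put $\Psi_x(w):=\int_x^{x-i\infty}p(z)\cK(z,w)\,dz$. This is holomorphic for $\Re w\ne x$, and it is $O(N^C(|w-x|+1/|\Re w-x|)^C)$. The substitution $z=w+2iy$ and \eqref{eq:hankel} give
\[
\Phi_p(x,w)=\Psi_x(w)-i\sigma\operatorname{sgn}(\Re w-x)P(w).
\]
Since $\Re w>0>\Re Sw$, the second term of \eqref{eq:split} is $\Psi_0\|(I-S)-i\sigma(P+P\|S)$. Finally, let $c,d>0$. Then
\[
\gamma w-\frac bd=\frac w{d(cw+d)}\qquad\text{and}\qquad\frac ac-\gamma w=\frac1{c(cw+d)}
\]
both have real part $\gg N^{-C}(|w|+1/\Re w)^{-C}$. Hence $I_\gamma=(\Psi_{b/d}-\Psi_{a/c})\|\gamma-2i\sigma P\|\gamma$. All terms involving $\Psi$ can be absorbed into $R$.
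\end{proof}

By the growth bound, $F_f$ is a derivative of finite order of a holomorphic function that is continuous up to $\R$. So \eqref{eq:key} also holds for the boundary values, as distributions on $(0,\infty)$.

\section{Transport along horocycles}\label{sec:transport}

From now on $\sigma\ne0$. We fix a small $\eps>0$ and a large $A$, let $N$ be large, and put
\[
K:=N^\eps,\qquad M:=\frac{N^{1/2}}{K^2},\qquad s:=\frac KM,\qquad\delta:=Ks=\frac{K^4}{N^{1/2}},\qquad t_*:=\frac1{K^2\delta}.
\]
A quantity is \emph{negligible} if it is $O(N^{C-A})$, and $\simeq$ denotes equality up to a negligible error. Implied constants may depend on $\eps$ and $A$, but the exponents in $K^{O(1)}$ are absolute.

\subsection{The Gram operator}
Let $\cP:=\bigoplus_{0<m\le N}V_{-m}$, with inner product $\sum_mm^{1-k}(y_m,y_m')$. Taking principal parts identifies $\cW$ with a subspace of $\cP$ of codimension $O(1)$. Define $\cB:\cW\to\cP$ by $(\cB f)_m:=m^{k-1}c_f^*(m)$. By \eqref{eq:pair}, we have $\langle f,g\rangle=(\cB f,g)$ on $\cW$. Completing a block matrix, we extend $\cB$ to a self-adjoint operator on $\cP$. Up to $O(1)$, the numbers $n_\pm(N,t)$ count the eigenvalues of $\cB$ above and below $t$.

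Let $|\zeta|<1$, and put
\[
\lambda:=\frac{1+\zeta}{1-\zeta},\qquad L:=\frac{|1+\lambda|^2}{\Re\lambda}=\frac4{1-|\zeta|^2}.
\]
We assume throughout that $K^2L\le t_*$. To smooth the cutoff at $m=N$, we fix an integer $J$ with $(2J-1)\eps\ge2A$ and introduce the absorbing potential
\[
\cG(\xi):=\frac{N^A}M\int_N^\infty\Big(1+\Big(\frac{\xi-\xi'}M\Big)^2\Big)^{-J}d\xi',\qquad\text{and set}\qquad\mu:=\frac{\lambda+\cG-1}{\lambda+\cG+1}.
\]
We have $\cG\ll N^{-A}$ for $\xi\le N-KM$ and $\cG\gg N^A$ for $\xi\ge N$. Therefore
\begin{equation}\label{eq:mu}
\mu(\xi)\simeq\zeta\quad(\xi\le N-KM),\qquad\mu(\xi)\simeq1\quad(\xi\ge N),\qquad|\mu-1|\le\frac2{|1+\lambda|}.
\end{equation}
Let $\cG$ act on the $m$-th summand of $\cP$ by $\cG(m)$, and define
\[
\cR:=(\lambda+\cG-i\cB/\sigma)^{-1},\qquad\cR_0:=(\lambda-i\cB/\sigma)^{-1}.
\]
Both operators have norm at most $1/\Re\lambda\le N$. Up to a negligible error $\cG$ has rank $O(KM)$, so
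\begin{equation}\label{eq:rank}
\tr\cR-\tr\cR_0\ll KM/\Re\lambda .
\end{equation}

\subsection{Returns of a horocycle}\label{sec:returns}
Let $\Omega$ be the set of pairs $\omega=(a_0,x_0)$ with $a_0>0$, with $KM/N\le a_0^2\le1-2KM/N$, and with $x_0\in(2/a_0-1,2/a_0]$ irrational. We give it the measure $d\omega:=2a_0\,da_0\,dx_0$. For $\nu=(c,d)\in\Z^2$ put
\[
a(\nu):=a_0(cx_0+d),\qquad b(\nu):=c/a_0 .
\]
The points $(a(\nu),b(\nu))$ form a lattice of covolume $1$. List the primitive $\nu$ with $0<a(\nu)\le2$ and $c\ge0$ as $\nu_0=(0,1),\nu_1,\dots$, in increasing order of the \emph{time} $t_l:=b(\nu_l)/a(\nu_l)$. Put $a_l:=a(\nu_l)$.

We recall some facts from \cite{AC,BCZ}. The triangle with vertices $0,\nu_l,\nu_{l+1}$ contains no other lattice point. Hence the matrix $\gamma_l$ with rows $\nu_{l+1},\nu_l$ lies in $\Gamma$. As $\nu_l+\nu_{l+1}$ is not in the list,
\begin{equation}\label{eq:farey}
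a_l+a_{l+1}>2,\qquad\tau_l:=t_{l+1}-t_l=\frac1{a_la_{l+1}}\ge\frac1{2a_{l+1}}\ge\frac14 .
\end{equation}
It follows that $\gamma_0=I$ and $\gamma_{l+1}=T^{\kappa_l}S\gamma_l$ with $\kappa_l\in\Z$. We write $x_l:=\gamma_lx_0=a_{l+1}/a_l$. We only use indices with $t_l\le t_*$, and these have $a_l\ge1/N$.

For a $V$-valued Schwartz function $\psi$ on $\R$, let $\hat\psi(\xi):=\int\psi(x)e(\xi x)\,dx$ and
\[
\cA\psi:=N^{\frac{k-1}2}\big(\pi_{-m}\hat\psi(m)\big)_{0<m\le N}\in\cP .
\]
If $\psi$ has compact support on which $cx+d>0$, we define $\psi^\gamma(\gamma x):=(cx+d)^k\rho(\gamma)\psi(x)$. Then $\int(F\|\gamma,\psi)\,dx=\int(F,\psi^\gamma)\,dx$ and $(\psi^\gamma)^{\gamma'}=\psi^{\gamma'\gamma}$. Moreover, $\cA\psi^T=\cA\psi$.

We place a function $\phi(X)$ at the $l$-th return by setting
\[
\phi^{[l]}(x):=a_l^k\phi\big(a_l^2(x-x_l)\big),\qquad\cA_l\phi:=\cA\phi^{[l]},\qquad\text{so that}\quad\widehat{\phi^{[l]}}(m)=a_l^{k-2}e(mx_l)\hat\phi\Big(\frac m{a_l^2}\Big).
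\]
For $\phi$ supported where $|tX|<\frac12$, let $(U_t\phi)(X):=(1-tX)^{-k}\phi\big(\frac X{1-tX}\big)$. If $\gamma\in\Gamma$ and $a':=ca_{l+1}+da_l>0$, then a substitution gives
\begin{equation}\label{eq:move}
(\phi^{[l]})^\gamma(x)=a'^k\rho(\gamma)(U_{t}\phi)\big(a'^2(x-\gamma x_l)\big),\qquad t=\frac c{a_la'} .
\end{equation}
In particular $(\phi^{[l]})^{T^{\kappa_l}S}=(\mathsf U_l\phi)^{[l+1]}$, where $\mathsf U_l:=\rho(T^{\kappa_l}S)U_{\tau_l}$.

\subsection{Wave packets}
Let $D:=\frac i{2\pi}\frac d{dX}$, which multiplies $\hat\phi$ by $\xi$. Fix a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$. Let $\chi(X):=\chi_0(X/\delta)$, where $0\le\chi_0\le1$ is smooth, supported in $[-2,2]$, and equal to $1$ on $[-1,1]$. Let $\fv$ run through an orthonormal basis of eigenvectors of $\rho(T)$. We define $\phi_0$ by $\hat\phi_0(\xi):=s^{1/2}\theta(s(\xi-N))\fv$, and then put
\[
\phi_0^-:=0,\qquad\phi_0^+:=\phi_0,\qquad\phi_{l+1}^-:=\mathsf U_l(\chi\phi_l^+),\qquad\phi_{l+1}^+:=\mu(a_{l+1}^2D)\phi_{l+1}^- .
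\]
The jumps $u_l:=\phi_l^+-\phi_l^-$ satisfy
\begin{equation}\label{eq:jump}
\phi_l^++\phi_l^-=-\big(\lambda+\cG(a_l^2D)\big)u_l\qquad(l\ge1).
\end{equation}

For $0\le t\le t_*$ put $\Delta:=N\delta(1+t)$, $\varpi:=(1+X^2/s^2)^{1/2}$, and
\[
\|\phi\|_{n,t}^2:=\sum_{j=0}^n\Delta^{-2j}\big\|\varpi^n(D-N)^j\phi\big\|_2^2 .
\]
We call $\phi$ \emph{$t$-localized} if $\|\phi\|_{n,t}\ll_n1$ for each fixed $n$ and all large $N$. In this case $\hat\phi(\xi)\ll_n(1+|\xi-N|/\Delta)^{-n}$, and every norm $\|(1-\chi)\phi\|_{n,t}$ is smaller than any power of $N$. So, up to negligible errors, $\phi$ is concentrated in
\begin{equation}\label{eq:box}
|X|\le2\delta,\qquad|\xi-N|\le K\Delta\le2N/K .
\end{equation}
Only $m\asymp Na_l^2$ then matter in $\cA_l\phi$. Parseval's identity for the periodization of $\chi\phi$ gives
\begin{equation}\label{eq:Abound}
\|\cA_l\phi\|\ll(1+\delta^{1/2}/a_l)\|\phi\|_2+N^{-A}.
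\end{equation}

\begin{lemma}\label{lem:tube}
Let $t_l\le t\le t_*$. Then $\phi_l^\pm$ are $t$-localized, uniformly in all parameters. If $l\ge1$, so is $U_{t'}(\chi\phi_{l-1}^+)$ for $0\le t'\le\tau_{l-1}$. Furthermore,
\begin{equation}\label{eq:energy}
\sum_{1\le j\le l}\|u_j\|_2^2\ll\frac1{\Re\lambda},\qquad\|\phi_l^\pm\|_2\ll e^{-2\cN(t_l)/L}+N^{C-A},
\end{equation}
where $\cN(t)$ is the number of $j$ with $0<t_j<t$ and $a_j\le\frac12$.
\end{lemma}

\begin{proof}
Since $1/s\le\Delta$, the function $\phi_0$ is $t$-localized. We estimate the effect on $\|\cdot\|_{n,t}$ of each of the three operations in the recursion.

\emph{The cutoff.} By Leibniz' rule, multiplication by $\chi$ has norm $1+O(1/(\delta\Delta))=1+O(1/(1+t))$. It is applied at most $4t$ times, so the total factor is bounded.

\emph{The flow.} The generator of $U_{t'}$ is $Q:=X^2\frac d{dX}+kX$, and the functions in question are supported in $|X|\le3\delta$. Integration by parts gives $\Re(\varpi^nQ\varphi,\varpi^n\varphi)\ll\delta\|\varpi^n\varphi\|_2^2$ for such $\varphi$. Also
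\[
[(D-N)^j,Q]=j\Big(2XD+\frac{ik}{2\pi}\Big)(D-N)^{j-1}+\binom j2\frac i\pi D(D-N)^{j-2}.
\]
So the logarithmic derivative of $\|U_{t'}\phi\|_{n,t}$ with respect to $t'$ is
\[
\ll\delta+\frac{N\delta}\Delta+\frac1\Delta+\frac N{\Delta^2}\ll\frac1{1+t}.
\]
The total time is at most $t$, so the total factor is again bounded.

\emph{The multiplier.} We claim that $\Re(\varpi^{2n}\cG(a^2D)u,u)\ge0$ for every Schwartz function $u$ and $0<a\le2$. It suffices to prove this with $\cG(a^2D)$ replaced by $(1+D_1^2)^{-J}$, where $D_1:=(a^2D-\xi')/M$. Write $u=(1+D_1^2)^J\varphi$. Each commutator of $D_1$ with the weight gains a factor $O(1/(Ms))=O(1/K)$. Hence
\[
\Re(\varpi^{2n}\varphi,u)=\sum_{j=0}^J\binom Jj\Re\big(D_1^j(\varpi^{2n}\varphi),D_1^j\varphi\big)\ge\big(1-O(K^{-1})\big)\sum_{j=0}^J\|\varpi^nD_1^j\varphi\|_2^2\ge0,
\]
as claimed. Together with \eqref{eq:jump}, this gives
\begin{equation}\label{eq:diss}
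\|\varpi^n\phi_j^-\|_2^2-\|\varpi^n\phi_j^+\|_2^2\ge\Re\lambda\,\|\varpi^nu_j\|_2^2\qquad(j\ge1).
\end{equation}
As $\mu(a^2D)$ commutes with $D$, it does not increase $\|\cdot\|_{n,t}$. This proves the localization.

For $n=0$ the same estimates give $\|\phi_{j+1}^-\|_2\le e^{O(\delta\tau_j)}\|\phi_j^+\|_2$. Since $\delta t_*\le1$, summing \eqref{eq:diss} gives the first bound in \eqref{eq:energy}. If $j\ge1$ and $a_j\le\frac12$, then $\phi_j^+\simeq\zeta\phi_j^-$ by \eqref{eq:mu} and \eqref{eq:box}. Since $|\zeta|\le e^{-2/L}$, the second bound follows.
\end{proof}

Put $\bfe:=\cA_0\phi_0$. This vector is supported on $|m/a_0^2-N|<1/s$, hence on $m\le N-KM$. By \eqref{eq:Abound} we have $\|\bfe\|\ll K^3$. As $\omega$ and $\fv$ vary, these vectors nearly resolve the identity. Indeed, consider
\[
\cX:=N\sum_\fv\int_\Omega(\,\cdot\,,\bfe)\,\bfe\,d\omega .
\]
Integration over $x_0$ shows that $\cX$ is diagonal. With $\xi=m/a_0^2$, its $m$-th entry is
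\begin{equation}\label{eq:entry}
\int(\xi/N)^{-k}s\,\theta\big(s(\xi-N)\big)^2\,d\xi,
\end{equation}
taken over those $\xi$ for which $a_0$ is admissible. This always lies in $[0,2]$, and it equals $1+O(1/(Ns))$ for $2KM\le m\le N-3KM$. Hence, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{eq:frame}
0\le\cX\le2,\qquad\|\cX-1\|_1\ll KM .
\end{equation}

\subsection{An approximate resolvent}
Let $\Pi$ be the orthogonal projection of $\cP$ onto $\cR(\cW^\perp)$. Its rank is $O(1)$.

\begin{proposition}\label{prop:par}
Suppose that $t_\ell\le t_*$ and that $\|\phi_\ell^+\|_2$ is negligible. Put $\bfu:=\sum_{l=0}^\ell\cA_lu_l$. Then
\begin{equation}\label{eq:E}
E(\omega):=(1+\lambda)(\cR\bfe,\bfe)-\|\bfe\|^2\simeq(\bfu-\bfe,\bfe)-\big(\bfu-(1+\lambda)\cR\bfe,\Pi\bfe\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\cW$ with $\|f\|=1$, and put
\[
\cL_l(\phi):=N^{\frac{k-1}2}\int(F_f,\phi^{[l]})\,dx=(\cB f,\cA_l\phi)+N^{\frac{k-1}2}\sum_{n>N}\big(c_f^*(n),\widehat{\phi^{[l]}}(n)\big).
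\]
For localized $\phi$, the bound on $c^*_f(n)$ gives $\cL_l(\phi)\ll N^C\|\phi\|_2+N^{-A}$. Note also that $N^{(k-1)/2}\int(P,\psi)\,dx=(f,\cA\psi)$.

Let $l<\ell$. We test \eqref{eq:key} against $\psi:=(\chi\phi_l^+)^{[l]}$. This is allowed because $x=x_l(1+\tau_lX)$ is positive on its support. Consider a term $P\|\gamma$ with $c,d>0$. By \eqref{eq:farey}, the parameters in \eqref{eq:move} satisfy $a'>2$ and $0<t<\tau_l$. The term thus involves only the Fourier transform of $U_t(\chi\phi_l^+)$ at points $m/a'^2\le N/4$, and it is negligible by Lemma \ref{lem:tube}.

The function $X\mapsto R(x_l(1+\tau_lX))$ is holomorphic and $O(N^C)$ for $|X|\le8\delta$. After multiplication by $\chi(X/2)$, its Fourier transform is $\ll_nN^C(1+\delta|\xi|)^{-n}$. By \eqref{eq:box}, it too contributes a negligible amount. Since $F_f$ and $P$ are $T$-invariant, we are left with
\[
\cL_l(\phi_l^+)-\cL_{l+1}(\phi_{l+1}^-)\simeq-i\sigma\big(f,\cA_l\phi_l^++\cA_{l+1}\phi_{l+1}^-\big).
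\]
Sum over $l<\ell$, add the negligible terms with $\phi_\ell^+$, and apply \eqref{eq:jump}:
\[
\sum_{l=0}^\ell\cL_l(u_l)\simeq-i\sigma\big(f,\bfe-(\lambda+\cG)(\bfu-\bfe)\big).
\]
The terms with $n>N$ in $\cL_l(u_l)$ vanish for $l=0$, and for $l\ge1$ they are negligible by \eqref{eq:mu}. So the left side is $\simeq(\cB f,\bfu)=(f,\cB\bfu)$. Since $f$ is arbitrary and $\cG\bfe\simeq0$, the vector $(\lambda+\cG-i\cB/\sigma)\bfu-(1+\lambda)\bfe$ is at negligible distance from $\cW^\perp$. Applying $\cR$ gives $(1-\Pi)(\bfu-(1+\lambda)\cR\bfe)\simeq0$, and \eqref{eq:E} follows.
\end{proof}

\section{Distribution of the eigenvalues}\label{sec:proofs}

\subsection{Damping and close returns}
Put $\alpha(\omega):=\min\{|a(\nu)|:\nu\ne0,\ |b(\nu)|\le K\}$. Fix $a_0$ and let $y\le a_0$. If $\alpha<y$, then $cx_0$ is within $y/a_0$ of an integer for some $1\le c\le Ka_0$. Thus
\begin{equation}\label{eq:alpha}
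\operatorname{meas}\{x_0:\alpha<y\}\le2Ky\qquad(y\le a_0).
\end{equation}

\begin{lemma}\label{lem:count}
If $K^2\le t\le N$ and $\alpha\ge K/t$, then $\cN(t)\gg t$.
\end{lemma}

\begin{proof}
It suffices to count the primitive $\nu$ with $\frac14<a(\nu)<\frac12$ and $0<b(\nu)<t/4$. In the coordinates $(a\sqrt t,b/\sqrt t)$ this region is a square of side $\sqrt t/4$, and the lattice has no nonzero vector of sup norm less than $K/\sqrt t$. The square scaled by $1/j$ therefore contains $t/(16j^2)+O(t/(Kj))$ lattice points if $j\le t/K$, and none otherwise. By M\"obius inversion, the number of primitive points is $3t/(8\pi^2)+O(t\log N/K)$.
\end{proof}

\begin{lemma}\label{lem:return}
Let $l\ge1$ and $t_l\le t_*$. Then $(\cA_lu_l,\bfe)$ is negligible unless $\nu_l=\nu_0+nc^*\nu^*$ for an integer $n\ge1$ and a primitive $\nu^*=(c^*,d^*)$ with $c^*>0$, such that
\[
|a(\nu^*)|\le K^2\delta\,b(\nu^*),\qquad t_l\asymp n\,b(\nu^*)^2 .
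\]
If in this situation $b(\nu^*)>K^2$, then $\cN(t_l)\gg t_l$.
\end{lemma}

\begin{proof}
Write $\nu_l=(c,d)$ and $y:=cx_0+d=a_l/a_0$. By \eqref{eq:box}, the frequency ranges of the two vectors meet only if
\begin{equation}\label{eq:y}
y-1\ll K\delta t_l\le1/K .
\end{equation}
Assume this. We absorb the weight $m^{1-k}$ by replacing $\phi_0$ with the localized function $(D/N)^{1-k}\phi_0$, and apply Poisson summation. By \eqref{eq:box} again, the inner product is negligible unless $x_l-x_0=j+O(\delta/a_0^2)$ for an integer $j$. Now $c(x_l-x_0)=\tr\gamma_l-y-1/y$ and $c=a_0^2yt_l$. Hence
\[
\tr(T^{-j}\gamma_l)=y+1/y+O(\delta t_l)=2+o(1).
\]
So this trace equals $2$. A matrix in $\Gamma$ with trace $2$ and $c>0$ has bottom row $(0,1)+nc^*\nu^*$ as stated. Write $a^*:=a(\nu^*)$ and $b^*:=b(\nu^*)$. Then $y-1=na^*b^*$ and $t_l=n(b^*)^2/y$, so \eqref{eq:y} gives $a^*\ll K\delta b^*$.

Finally, let $b^*>K^2$, so that $t_l\ge K^2$. Suppose that $\nu\ne0$ has $|b(\nu)|\le K$ and $|a(\nu)|<K/t_l$. Then
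\[
|\det(\nu,\nu^*)|\le Kb^*/t_l+K^3\delta b^*\ll K/b^*+K^3\delta t_*^{1/2}=o(1).
\]
Thus $\nu$ is a multiple of $\nu^*$, which contradicts $|b(\nu)|\le K$. Hence $\alpha\ge K/t_l$, and Lemma \ref{lem:count} applies.
\end{proof}

Put $B:=|1+\lambda|/\Re\lambda\ge1$. Note that $B=L/|1+\lambda|=(L/\Re\lambda)^{1/2}$.

\begin{proposition}\label{prop:mean}
For every measurable $\mathcal I\subset(0,1)$, we have
\[
N\int_{\omega\in\Omega,\ a_0\in\mathcal I}|E(\omega)|\,d\omega\ll K^{O(1)}B\,(N|\mathcal I|)^{1/2}+N^{C-A}.
\]
\end{proposition}

\begin{proof}
Let $t_\omega:=\max(K^2L,K/\alpha)$. Let $\Sigma(\omega)$ be the sum of $b(\nu)^{-2}$ over all $\nu$ with $0<b(\nu)\le N$ and $|a(\nu)|\le K^2\delta b(\nu)$. For fixed $a_0$,
\begin{equation}\label{eq:Sigma}
\int\Sigma\,dx_0=\sum_{1\le c\le Na_0}\frac{a_0^2}{c^2}\cdot\frac{2K^2\delta c}{a_0^2}\ll K^3\delta .
\end{equation}
Call $\omega$ \emph{good} if $t_\omega\le t_*$ and $\Sigma<K^{-4}$. By \eqref{eq:alpha} and \eqref{eq:Sigma}, for each $a_0$ the remaining $x_0$ have measure $O(K^7\delta)$. For them the trivial bound $E\ll K^6B$ suffices.

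Let $\omega$ be good, and let $\ell$ be the last index with $t_\ell\le t_\omega$. By Lemma \ref{lem:count} we have $\cN(t_\ell)\ge\cN(t_\omega)-1\gg K^2L$. So $\|\phi_\ell^+\|_2$ is negligible by \eqref{eq:energy}, and \eqref{eq:E} applies.

For its first term we use Lemma \ref{lem:return}. Each $\nu^*$ that occurs is counted in $\Sigma$, so it has $b(\nu^*)>K^2$. The pair $(\nu^*,n)$ determines $l$, and $a_l\asymp a_0$. By \eqref{eq:Abound}, \eqref{eq:mu}, and \eqref{eq:energy}, there is a constant $c_0>0$ such that, up to a negligible error,
\[
(\bfu-\bfe,\bfe)\ll\frac{K^6}{|1+\lambda|}\sum_{\nu^*}\sum_{n\ge1}e^{-c_0nb(\nu^*)^2/L}\ll K^6B\,\Sigma(\omega).
\]
By \eqref{eq:Sigma}, this term contributes $O(K^9BN\delta|\mathcal I|)$, which is acceptable.

For the second term, \eqref{eq:farey} gives $\sum_{1\le l\le\ell}(1+\delta/a_l^2)\ll t_\omega+\delta t_\omega^2\ll t_\omega$. By \eqref{eq:Abound}, \eqref{eq:energy}, and the Cauchy--Schwarz inequality,
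\[
\|\bfu-(1+\lambda)\cR\bfe\|\ll K^3B+(t_\omega/\Re\lambda)^{1/2}\ll K^3B(t_\omega/L)^{1/2}.
\]
By \eqref{eq:alpha}, the integral of $t_\omega/L$ over the good $x_0$ is $O(K^2\log N+K/a_0)$. Its integral over the good $\omega$ with $a_0\in\mathcal I$ is thus $O(K^3|\mathcal I|)$. Moreover, \eqref{eq:frame} gives
\begin{equation}\label{eq:Pi}
\int_\Omega\|\Pi\bfe\|^2\,d\omega\le\frac{\tr(\Pi\cX)}N\ll\frac1N .
\end{equation}
A second use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The Cauchy law}
Let $\sigma\varrho_j$ be the eigenvalues of $\cB$, and put
\[
z_j:=\frac{1+i\varrho_j}{1-i\varrho_j}=e^{2i\arctan\varrho_j},\qquad\Lambda(\zeta):=\sum_j\log(1+\zeta z_j).
\]
A calculation gives $\tr((1+\lambda)\cR_0-1)=(1-\zeta)\Lambda'(\zeta)$. By \eqref{eq:rank} and \eqref{eq:frame},
\begin{equation}\label{eq:trace}
(1-\zeta)\Lambda'(\zeta)=N\sum_\fv\int_\Omega E(\omega)\,d\omega+O(BKM).
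\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:sig} and \ref{thm:cauchy}]
Put $r:=1-4K^2/t_*$. Since $B=2|1-\zeta|/(1-|\zeta|^2)$, Proposition \ref{prop:mean} and \eqref{eq:trace} give, for $|\zeta|\le r$,
\[
\Lambda'(\zeta)\ll\frac{K^{O(1)}N^{1/2}}{1-|\zeta|},\qquad\text{and hence}\qquad\Lambda(\zeta)\ll K^{O(1)}N^{1/2}.
\]
Let $P_r$ be the Poisson kernel, normalized to have mean $1$. For $\zeta=-re^{-i\varphi}$ we have
\begin{equation}\label{eq:poisson}
\sum_jP_r(\varphi-\arg z_j)=\dim\cP-2\Re\big(\zeta\Lambda'(\zeta)\big).
\end{equation}
It follows that an arc of length $1-r$ contains $O(K^{O(1)}N^{1/2})$ of the $z_j$. Integrating \eqref{eq:poisson} over an arbitrary arc $\mathcal J$ gives
\[
\sum_j(P_r*1_{\mathcal J})(\arg z_j)=\frac{|\mathcal J|}{2\pi}\dim\cP+O\big(K^{O(1)}N^{1/2}\big).
\]
At distance $y$ from the endpoints of $\mathcal J$ we have $P_r*1_{\mathcal J}-1_{\mathcal J}\ll\min(1,(1-r)/y)$. By the bound for short arcs, we may therefore replace $P_r*1_{\mathcal J}$ by $1_{\mathcal J}$ at the cost of a factor $\log N$ in the error. So the numbers $\arctan\varrho_j$ are equidistributed in $(-\frac\pi2,\frac\pi2)$, with error $O(K^{O(1)}N^{1/2})$ for every interval. Since $\eps$ is arbitrary, Theorem \ref{thm:cauchy} follows, and with it Theorem \ref{thm:sig}.
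\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The function $\varrho\mapsto(1+i\varrho)/(1-i\varrho)$ has total variation $2\pi$, and it has mean $0$ for the standard Cauchy law. So it suffices to prove that
\begin{equation}\label{eq:sharp}
\sum_jz_j=-e(-\tfrac18)\tr\big(\rho(T)^2\rho(S)\big)\sqrt{N/2}+o\big(N^{1/2}\big).
\end{equation}
We use \eqref{eq:trace} with $\zeta=0$ and $\lambda=1$, and note that $KM=o(N^{1/2})$. Put $\eta:=N^{-1/10}$, and take $\eps$ so small that the factors $K^{O(1)}$ are at most $N^{1/100}$. By Proposition \ref{prop:mean}, we may discard all $a_0$ within $2\eta$ of $0$, $\frac12$, or $1$.

For the remaining $\omega$, let $\ell\ge1$ be the first index with $a_\ell\le1-\eta$. Arguing as in Section \ref{sec:returns}, we find that $\nu_\ell=(1,d)$ for some $d$ and that $a_0+a_\ell>1-\eta$. Hence $a_\ell>\eta$, $t_\ell=1/(a_0a_\ell)\ll1/\eta$, and $d\omega=2\,da_0\,da_\ell$. In \eqref{eq:box} we now have $K\Delta=o(\eta N)$. By \eqref{eq:mu}, $\phi_\ell^+$ is negligible in $L^2$, so \eqref{eq:E} applies and $u_\ell\simeq-\phi_\ell^-$.

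For $0<l<\ell$, the vector $\nu_l$ is a combination of $\nu_0$ and $\nu_\ell$ with positive integer coefficients, and $u_l$ is negligible if $a_l>1+\eta$. So only $O(1)$ of these $l$ matter, and none does unless $|a_0+a_\ell-1|\le\eta$. In particular $\|\bfu\|\ll1$.

We first bound the second term of \eqref{eq:E}. Outside a set of measure $O(\eta)$, the vector $\bfu$ is concentrated on those $m$ for which $\sqrt{m/N}$ is within $\eta$ of $a_0$ or $a_\ell$. For a given $m$, this happens on a set of measure $O(\eta)$. Hence $\int|(\bfu,\mathbf y)|^2d\omega\ll\eta$ for every unit vector $\mathbf y\in\cP$, and so $\int\|\Pi\bfu\|^2d\omega\ll\eta$. Also $\int\|\Pi\cR\bfe\|^2d\omega\ll1/N$ by \eqref{eq:frame}. In view of \eqref{eq:Pi}, the second term contributes $O((\eta N)^{1/2})$ to \eqref{eq:trace}.

In the first term, \eqref{eq:y} shows that only $l=\ell$ matters, and only if $x:=a_\ell/a_0=x_0+d$ satisfies $|x-1|\le\eta$. This happens exactly when $a_0>\frac12$ and $x_0$ is within $\eta$ of an integer. In that case $a_0+a_\ell>1+\eta$, so all intermediate jumps are negligible. Thus $(\phi_\ell^-)^{[\ell]}\simeq((\chi\phi_0)^{[0]})^{\gamma_\ell}$, where $\gamma_\ell=T^jST^d$ for some $j$. Put $\psi_x(y):=a_0^k\phi_0(a_0^2(y-x))$, and fix $\chi_1\in C_c^\infty(\frac12,\frac32)$ equal to $1$ near $1$. As $\fv$ is an eigenvector of $\rho(T)$, we obtain
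\[
(\bfu-\bfe,\bfe)\simeq-\big(\cA(\chi_1\psi_x)^S,\cA\psi_x\big),\qquad\widehat{(\chi_1\psi_x)^S}(m)=\rho(S)\int\chi_1(y)y^{k-2}e\Big(-\frac my\Big)\psi_x(y)\,dy .
\]
Here $m=Na_0^2+O(1/s)$, and $\psi_x(y)$ is $e(-Na_0^2y)$ times a Schwartz amplitude at scale $s$ around $x$. For $|x-1|\ge\eta$ the phase has derivative $\gg N\eta$ near $x$, so the integral is negligible, and it decays rapidly in $x$. We may therefore integrate over all $x\in\R$. The result is
\[
-N^{k-1}\sum_mm^{1-k}\big(\pi_{-m}\rho(S)\hat\psi_0(m),\hat\psi_0(m)\big)\int\chi_1(y)y^{k-2}e\Big(-m\Big(y+\frac1y\Big)\Big)dy .
\]
By stationary phase, the last integral is $e(-2m-\frac18)(2m)^{-1/2}(1+o(1))$.

Now sum over $\fv$, and integrate against $2Na_0\,da_0$ over $[\frac12+2\eta,1-2\eta]$. As in \eqref{eq:entry}, each $m\in(N/4,N)$ receives the weight $1+o(1)$, apart from $O(\eta N)$ values near the endpoints, whose weights are bounded. Hence
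\[
\sum_jz_j=-e(-\tfrac18)\sum_{N/4<m<N}\frac{e(-2m)\tr(\pi_{-m}\rho(S))}{\sqrt{2m}}+o\big(N^{1/2}\big).
\]
We have $e(-2m)\pi_{-m}=\rho(T)^2\pi_{-m}$, and the sum of $(2m)^{-1/2}$ over each class modulo $1$ is $\sqrt{N/2}+O(1)$. The projections belonging to the different classes add up to the identity. This proves \eqref{eq:sharp}.
\end{proof}

\end{document}
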